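\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[Globally generated bundles and triangles of curves]{Globally generated bundles of rank $2$ on a quadric threefold via triangles of rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ballico, Huh and Malaspina on globally generated bundles of rank $2$ with $c_1\le 3$ on a smooth quadric threefold. The main step is that a general triangle whose sides are conics or twisted cubics is cut out by cubics. This produces the bundles with $c_1=3$ and $c_2=6,7,8,9$ all at once.
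\end{abstract}

\maketitle

\section{Introduction}

A globally generated vector bundle with small first Chern class is severely constrained, and on simple varieties one can hope to list all such bundles. On projective spaces the case of rank two with $c_1\le5$ was studied by Chiodera and Ellia \cite{CE}. Existence for the largest values of $c_2$ tends to be the delicate point; see \cite{CE,ACM} for $(c_1,c_2)=(4,8)$ on $\PP^3$.

Throughout, $Q\subset\PP^4$ is a smooth quadric, and the ground field is algebraically closed of characteristic zero. We write $\Sigma$ for the spinor bundle with $c_1=1$. Our purpose is to give an elementary proof of the main theorem of Ballico, Huh and Malaspina \cite{BHM}, including the completeness of the list.

\begin{theorem}\label{main}
Let $\Ee$ be an indecomposable, globally generated bundle of rank $2$ on $Q$ with $c_1\le3$, and let $C$ be the zero scheme of a general section. Then one of the following holds:
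\begin{enumerate}
\item $(c_1,c_2)=(1,1)$, $\Ee\cong\Sigma$, and $C$ is a line.
\item $(c_1,c_2)=(2,4)$, $\Ee\cong\pi^*\Nn(1)$ for a finite linear projection $\pi:Q\to\PP^3$ and a null-correlation bundle $\Nn$, and $C$ consists of two disjoint conics.
\item $(c_1,c_2)=(3,5)$ and $\Ee\cong\Sigma(1)$.
\item $c_1=3$, $6\le c_2\le9$, $C$ is a smooth connected elliptic curve of degree $c_2$, and $\Ee$ is the cohomology of a monad
$$0\to\Oo_Q(1)^{\oplus(c_2-5)}\to\Sigma(1)^{\oplus(c_2-4)}\to\Oo_Q(2)^{\oplus(c_2-5)}\to0.$$
\end{enumerate}
Conversely, each of these seven pairs $(c_1,c_2)$ is realized by such a bundle.
\end{theorem}

The difficulty lies in the existence statement for (4). In \cite{BHM} the values $c_2=6,7$ rest on the moduli results of Ottaviani and Szurek \cite{OS}. The values $8$ and $9$ receive two separate constructions, which involve the smoothing theory of \cite{HH}, a del Pezzo surface, liaison and uniform position. A second approach goes through K3 surfaces. Arap, Cutrone and Marshburn \cite[Proposition 3.1 and its proof]{ArCM} obtain in this way elliptic curves of degrees $7$ and $8$ cut out by cubics in $Q$, and Fukuoka, Hara and Ishikawa \cite{FHI} use their result in classifying weak Fano bundles. That argument starts from Knutsen's existence theorem \cite{Knu}, so it depends on the period theory of K3 surfaces and on Saint-Donat's results about their linear systems.

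We avoid constructing a smooth curve at all. Take three hyperplane sections of $Q$, and on each of them a conic or a twisted cubic, so that the three curves form a triangle. The possible degrees are
$$2+2+2,\qquad 2+2+3,\qquad 2+3+3,\qquad 3+3+3,$$
which are exactly the four that we need. The triangle has trivial dualizing sheaf, so the Serre construction applies to it directly. The product of the three hyperplanes is a cubic containing it, and this reduces global generation to a statement about at most four points of $\PP^1\times\PP^1$.

Section 2 recalls the standard tools, bounds $c_2$ and settles $c_1=1$. Sections 3 and 4 describe the bundles with $c_1=2$ and $c_1=3$. There we keep three ideas used in \cite{BHM}: the projection attached to two conics (see also \cite{SW}), restriction to a hyperplane containing a component of $C$, and Horrocks' method of killing cohomology. The monad is a case of Faenzi's monad for odd instantons \cite{F}. We give full proofs of these steps. Section 5 contains the new ingredient, the construction by triangles, which we analyse with the classical residual sequence of Castelnuovo.

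\section{Preliminaries}

Chern classes on $Q$ are written as integer multiples of the hyperplane class $h$ and of the class $l$ of a line, where $h^2=2l$ and $h\cdot l=1$. Recall that $\omega_Q=\Oo_Q(-3)$ and that $Q$ contains no plane. A sheaf is called \emph{acyclic} if all its cohomology groups, including $H^0$, vanish. Thus $\Oo_Q(t)$ is acyclic exactly for $t=-1,-2$. We use three classical facts.

\smallskip
(A) \emph{The Serre correspondence} \cite[\S1]{H2}. Let $X$ be $Q$ or $\PP^3$, and let $C\subset X$ be a locally complete intersection curve with $\omega_C\cong\omega_X(c)|_C$. Then
$$\Ext^1(\Ii_C(c),\Oo_X)=H^0(\mathcal{E}xt^1(\Ii_C(c),\Oo_X))\cong H^0(\Oo_C).$$
The middle term of an extension is locally free if and only if the corresponding function vanishes nowhere. It is then a bundle of rank $2$ with Chern classes $(c,\deg C)$. In particular, if $C$ is reduced and connected, this bundle is unique up to isomorphism.

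(B) \emph{The spinor bundle} \cite{O,Kno}. The bundle $\Sigma$ is globally generated of rank $2$ with $(c_1,c_2)=(1,1)$, and every line in $Q$ is the zero scheme of one of its sections. A bundle $\Ff$ on $Q$ with $H^1(\Ff(t))=H^2(\Ff(t))=0$ for all $t$ is a direct sum of line bundles and twists of $\Sigma$.

(C) \emph{Null-correlation bundles} \cite{OSS}. A bundle of rank $2$ on $\PP^3$ with $c_1=2$ and a section whose zero scheme is a pair of skew lines is $\Nn(1)$ for a null-correlation bundle $\Nn$. Every such $\Nn(1)$ is a quotient of $\Omega_{\PP^3}(2)$, hence globally generated.

\smallskip
Until the end of Section 4, $\Ee$ and $C$ are as in Theorem \ref{main}. If $C$ were empty, then $\Ee$ would be an extension of line bundles, and would split. So by Bertini's theorem $C$ is a smooth, possibly disconnected, curve of degree $c_2\ge1$, and we have
\begin{equation}\label{serre}
0\to\Oo_Q\to\Ee\to\Ii_C(c_1)\to0,\qquad \omega_C\cong\Oo_C(c_1-3).
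\end{equation}
The sheaf $\Ii_C(c_1)$ is globally generated, so $c_1\ge1$.

\begin{lemma}\label{bound}
We have $c_2\le c_1^2$. Moreover, $C$ is not a complete intersection of type $(1,c_1-1)$ in $Q$.
\end{lemma}

\begin{proof}
The inequality is the usual positivity of the top Segre class. Indeed, the tautological class $\xi$ on the fourfold $\PP(\Ee)$ is base point free and satisfies $\xi^2=c_1h\,\xi-c_2l$. Hence
$$0\le\xi^4=(c_1h)^3-2(c_1h)(c_2l)=2c_1(c_1^2-c_2).$$
A complete intersection of type $(1,c_1-1)$ is connected, so (A) would give $\Ee\cong\Oo_Q(1)\oplus\Oo_Q(c_1-1)$.
\end{proof}

\begin{proposition}\label{one}
If $c_1=1$, then $C$ is a line and $\Ee\cong\Sigma$.
\end{proposition}

\begin{proof}
Lemma \ref{bound} gives $\deg C=1$. Now apply (B) and the uniqueness in (A).
\end{proof}

\section{Globally generated bundles with $c_1=2$}

\begin{proposition}\label{two}
If $c_1=2$, then $\Ee$ and $C$ are as in Theorem \ref{main}(2).
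\end{proposition}

\begin{proof}
A component of $C$ of genus $g$ has degree $2-2g$ by \eqref{serre}, so it is a conic. By Lemma \ref{bound} there are exactly two components. Write them as $Q\cap\Pi_1$ and $Q\cap\Pi_2$, where the $\Pi_i$ are planes. The linear space $\Pi_1\cap\Pi_2$ is nonempty and misses $Q$, so it is a point. Projection from this point is a finite flat map $\pi:Q\to\PP^3$, and $C=\pi^{-1}(L)$ as schemes for a pair $L$ of skew lines.

By flatness and (A), the pull-back map
$$\Ext^1(\Ii_L(2),\Oo_{\PP^3})\to\Ext^1(\Ii_C(2),\Oo_Q)$$
is identified with $H^0(\Oo_L)\to H^0(\Oo_C)$. This is an isomorphism of rings, so the nowhere vanishing functions correspond. Therefore $\Ee$ is the pull-back of a locally free extension of $\Ii_L(2)$ by $\Oo_{\PP^3}$, and we conclude by (C).
\end{proof}

\section{Globally generated bundles with $c_1=3$}

Cases (3) and (4) of the theorem can be described together.

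\begin{proposition}\label{three}
If $c_1=3$, then $5\le c_2\le9$ and $C$ is a connected elliptic curve. With $n=c_2-5$, the bundle $\Ee$ is the cohomology of a monad
$$0\to\Oo_Q(1)^{\oplus n}\to\Sigma(1)^{\oplus(n+1)}\to\Oo_Q(2)^{\oplus n}\to0.$$
In particular, $\Ee\cong\Sigma(1)$ if $c_2=5$.
\end{proposition}

\begin{lemma}\label{connected}
If $c_1=3$, then $C$ is a connected elliptic curve spanning $\PP^4$, and $5\le c_2\le9$.
\end{lemma}

\begin{proof}
By \eqref{serre} every component $B$ of $C$ has genus $1$. It suffices to show that each $B$ spans $\PP^4$. For then $\deg B=h^0(\Oo_B(1))\ge5$, while $\deg C\le9$ by Lemma \ref{bound}.

Suppose that $B$ lies in a hyperplane section $S$ of $Q$. This is a smooth quadric or a cone over a smooth conic, and in both cases a smooth curve of genus $1$ on it belongs to $|\Oo_S(2)|$ \cite[Exercises III.5.6 and V.2.9]{H1}. Hence $C\ne B$ by Lemma \ref{bound}. The other components of $C$ miss the ample divisor $B$, so none of them lies in $S$. Thus $W=(C\setminus B)\cap S$ is a finite scheme of length $\deg(C\setminus B)\ge3$.

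The sheaf $\Ii_{W,S}(1)\cong\Ii_{C\cap S,S}(3)$ is a quotient of $\Ii_C(3)$, so it is globally generated. This means that $W$ is the intersection of $Q$ with a linear space. But a finite linear section of a quadric has length at most $2$.
\end{proof}

The next lemma is the well-known description of Ulrich bundles on $Q$.

\begin{lemma}\label{ulrich}
If $\Ff$ is a bundle on $Q$ such that $\Ff(-1)$, $\Ff(-2)$ and $\Ff(-3)$ are acyclic, then $\Ff$ is a direct sum of copies of $\Sigma$.
\end{lemma}

\begin{proof}
The bundle $\Ff$ is $0$-regular, so $H^1(\Ff(t))=H^2(\Ff(t))=0$ for $t\ge-1$, and by hypothesis also for $t=-2$. By Serre duality $\Ff^\vee(1)$ satisfies the same hypothesis, and dualizing its vanishings gives those of $\Ff(t)$ for $t\le-2$. So (B) applies. No line bundle has three acyclic twists. Also $H^0(\Sigma(t))\ne0$ for $t\ge0$, and dually $H^3(\Sigma(t))\ne0$ for $t\le-4$. Hence the only possible summand is $\Sigma$ itself.
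\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
By Lemma \ref{connected} it remains to find the monad. That lemma and \eqref{serre} show that the only cohomology of $\Ee(-2)$ is $H^1(\Ee(-2))=H^1(\Ii_C(1))$, of dimension $n$, and that $H^0(\Ee(-3))=H^1(\Ee(-3))=0$. Since $\Ee^\vee\cong\Ee(-3)$, Serre duality shows that $\Ee(-3)$ is acyclic and that the only cohomology of $\Ee(-4)$ is $H^2$, of dimension $n$.

Take an extension
$$0\to\Ee\to\Bb\to\Oo_Q(2)^{\oplus n}\to0$$
whose connecting map $H^0(\Oo_Q^{\oplus n})\to H^1(\Ee(-2))$ is bijective. Then $\Bb(-2)$ and $\Bb(-3)$ are acyclic, and $\Bb(-4)$ has the same cohomology as $\Ee(-4)$. As $\Ext^1(\Bb,\Oo_Q(1))$ is Serre dual to $H^2(\Bb(-4))$, there is an extension
$$0\to\Oo_Q(1)^{\oplus n}\to\Mm\to\Bb\to0$$
whose connecting map $H^2(\Bb(-4))\to H^3(\Oo_Q(-3)^{\oplus n})$ is bijective. Now $\Mm(-2)$, $\Mm(-3)$ and $\Mm(-4)$ are acyclic, and $\Mm$ has rank $2n+2$. By Lemma \ref{ulrich}, $\Mm\cong\Sigma(1)^{\oplus(n+1)}$. The two extensions together give the monad.
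\end{proof}

\section{Case $(c_1,c_2)=(3,d)$ with $6\le d\le9$}

This section is devoted to the following existence result.

\begin{proposition}\label{triangle}
For each $d\in\{6,7,8,9\}$ there is a nodal curve $T\subset Q$ of degree $d$ such that $\omega_T\cong\Oo_T$ and $\Ii_T(3)$ is globally generated.
\end{proposition}

On $\PP^1\times\PP^1$, the sections of $\Oo(a,b)$ are the forms of degree $a$ in the first coordinate and degree $b$ in the second.

\begin{lemma}\label{points}
Let $Z\subset\PP^1\times\PP^1\subset\PP^3$ be a set of linearly independent points with distinct first coordinates. Then $\Ii_Z(2,b)$ is globally generated for $b\ge1$.
\end{lemma}

\begin{proof}
It suffices to treat $b=1$. Choose coordinates $y_1,\dots,y_4$ on $\PP^3$ in which $Z$ consists of the coordinate points $z_1,\dots,z_r$. Let $\ell_a$ be a nonzero section of $\Oo(1,0)$ vanishing at $z_a$. Consider the sections $\ell_ay_a$ for $a\le r$, and $\ell y_a$ for $a>r$ and all $\ell\in H^0(\Oo(1,0))$. They vanish on $Z$. At any point, at most one $\ell_a$ vanishes. If none does, the local ideal generated by our sections contains all four coordinates, so it is the unit ideal. If $\ell_a$ does, the ideal contains the three coordinates other than $y_a$, so it contains $\Ii_{z_a}\supseteq\Ii_Z$.
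\end{proof}

We now build the triangle. Write $d=3+e_1+e_2+e_3$ with $e_i\in\{1,2\}$. From here on $\{i,j,k\}=\{1,2,3\}$. Take three general hyperplane sections $Q_i=\{x_i=0\}$ of $Q$, and identify each with $\PP^1\times\PP^1$. On each of the three smooth conics $\Gamma_{ij}=Q_i\cap Q_j$ fix a general point $p_{ij}=p_{ji}$. Then $p_{ij}\notin Q_k$, and the points $p_{ij},p_{jk}\in Q_j$ differ in both coordinates.

Let $C_j$ be a general member of $|\Oo_{Q_j}(1,e_j)|$ through $p_{ij}$ and $p_{jk}$. In coordinates $(s,t)$ for which these points are $(0,0)$ and $(\infty,\infty)$, one such member is the smooth curve $s=t^{e_j}$. So $C_j$ is a smooth conic if $e_j=1$ and a twisted cubic if $e_j=2$. Put
$$T=C_1\cup C_2\cup C_3,$$
a curve of degree $d$. As a divisor on $\Gamma_{ij}$ we can write
$$Q_i\cap C_j=p_{ij}+Z_{ij},\qquad \deg Z_{ij}=e_j.$$

\begin{lemma}\label{general}
For general $C_1,C_2,C_3$ the following hold for all $i,j,k$:
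\begin{enumerate}
\item[(a)] $Z_{ij}$ is reduced and disjoint from $\{p_{ij}\}\cup Z_{ji}\cup Q_k$;
\item[(b)] the points of $Z_i:=Z_{ij}\sqcup Z_{ik}\subset Q_i$ are linearly independent and have distinct first coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
On $Q_j$ we have the exact sequence
$$0\to\Ii_{p_{jk}}(0,e_j-1)\to\Ii_{p_{jk}}(1,e_j)\to\Oo_{\Gamma_{ij}}(1,e_j)\to0,$$
whose first term has no $H^1$. So as $C_j$ varies, $Z_{ij}$ runs through all effective divisors of degree $e_j$ on $\Gamma_{ij}$. The three curves vary independently. Hence each of the pairs $(Z_{ij},Z_{ji})$ and $(Z_{ij},Z_{ik})$, taken by itself, is a general pair of divisors.

A general pair of the first kind satisfies (a). A general pair of the second kind satisfies (b). Indeed, $\Gamma_{ij}$ and $\Gamma_{ik}$ span different planes, so a general chord of one is skew to a general chord of the other; and both conics project isomorphically onto the first factor of $Q_i$. Thus each of our finitely many conditions holds on a dense open subset of the irreducible variety of triples $(C_1,C_2,C_3)$.
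\end{proof}

\begin{proof}[Proof of Proposition \ref{triangle}]
By Lemma \ref{general}(a), $C_j$ is transverse to $Q_i$ and $C_i\cap C_j=\{p_{ij}\}$. So $T$ is a nodal cycle of three smooth rational curves. Choose a coordinate $z$ on each of them so that every node joins $0$ on one branch to $\infty$ on the other. The forms $dz/z$ have opposite residues at the nodes, and they trivialize $\omega_T$.

Near $p_{ij}$ the curve $T$ lies on a smooth surface $\{w=0\}$. By transversality $x_i,x_j,w$ are local coordinates on $Q$ (we trivialize $\Oo_Q(1)$ locally), and
\begin{equation}\label{node}
\Ii_{C_i}=(x_i,w),\qquad\Ii_{C_j}=(x_j,w),\qquad\Ii_T=(x_ix_j,w).
\end{equation}
It follows that $T\cap Q_i=C_i\sqcup Z_i$ and $(C_j\cup C_k)\cap Q_j=C_j\sqcup Z_{jk}$ as schemes. The residual sequences with respect to $Q_j$ and $Q_i$ therefore read
\begin{gather}
0\to\Ii_{C_k}(1)\xrightarrow{\ x_j\ }\Ii_{C_j\cup C_k}(2)\to\Ii_{Z_{jk},Q_j}(1,2-e_j)\to0,\label{res1}\\
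0\to\Ii_{C_j\cup C_k}(2)\xrightarrow{\ x_i\ }\Ii_T(3)\to\Ii_{Z_i,Q_i}(2,3-e_i)\to0.\label{res2}
\end{gather}
The outer terms of \eqref{res1} have no $H^1$, because $C_k$ is linearly normal and $Z_{jk}$ consists of at most two points with distinct first coordinates. Hence $H^1(\Ii_{C_j\cup C_k}(2))=0$, and all sections of the last term of \eqref{res2} lift to $\Ii_T(3)$. That term is globally generated by Lemmas \ref{points} and \ref{general}(b). So if $\Jj\subseteq\Ii_T$ is the ideal sheaf generated by the cubics containing $T$, then
\begin{equation}\label{key}
\Ii_T=\Jj+x_i\,\Ii_{C_j\cup C_k}\qquad\text{for }i=1,2,3.
\end{equation}

We check that $\Jj=\Ii_T$ at each point $p\in Q$. Since $x_1x_2x_3$ is a cubic containing $T$, we may assume that $p\in Q_1\cup Q_2\cup Q_3$. We claim that there is an $i$ with $p\in Q_i$ such that, at $p$,
$$\Ii_{C_j\cup C_k}\subseteq\Ii_T+(x_jx_k).$$
If $p$ lies on only one $Q_i$, then $x_jx_k$ is a unit. If $p\in Q_i\setminus C_i$ for some $i$, then $\Ii_{C_j\cup C_k}=\Ii_T$ at $p$. In the remaining case $p$ lies on two sides of $T$, so $p=p_{ij}$; then $x_k$ is a unit and the claim follows from \eqref{node}.

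Multiplying the inclusion by $x_i$ and using \eqref{key}, we obtain $\Ii_T=\Jj+x_i\Ii_T$ at $p$. As $x_i$ vanishes at $p$, Nakayama's lemma gives $\Jj=\Ii_T$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{one}, \ref{two} and \ref{three} show that every $\Ee$ is as described in one of (1)--(4).

Conversely, $\Sigma$, $\pi^*\Nn(1)$ and $\Sigma(1)$ are globally generated, with Chern classes $(1,1)$, $(2,4)$ and $(3,5)$. For $6\le d\le9$, apply (A) to the curve $T$ of Proposition \ref{triangle}. We get a bundle $\Ee$ with Chern classes $(3,d)$ and an exact sequence
$$0\to\Oo_Q\to\Ee\to\Ii_T(3)\to0.$$
Both outer terms are globally generated and $H^1(\Oo_Q)=0$, so $\Ee$ is globally generated. Finally, $\Oo_Q(a)\oplus\Oo_Q(b)$ has $c_2=2ab\le c_1^2/2$, whereas all seven pairs satisfy $c_2>c_1^2/2$. So these bundles are indecomposable.
\end{proof}

\begin{thebibliography}{99}

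\bibitem{ACM} C. Anghel, I. Coand\u{a} and N. Manolache, \emph{Four generated 4-instantons}, arXiv:1604.01970.

\bibitem{ArCM} M. Arap, J. Cutrone and N. Marshburn, \emph{On the existence of certain weak Fano threefolds of Picard number two}, Math. Scand. \textbf{120} (2017); arXiv:1112.2611.

\bibitem{BHM} E. Ballico, S. Huh and F. Malaspina, \emph{Globally generated vector bundles of rank $2$ on a smooth quadric threefold}, J. Pure Appl. Algebra \textbf{218} (2014); arXiv:1211.1100.

\bibitem{CE} L. Chiodera and Ph. Ellia, \emph{Rank two globally generated vector bundles with $c_1\le5$}, arXiv:1111.5725.

\bibitem{F} D. Faenzi, \emph{Even and odd instanton bundles on Fano threefolds of Picard number one}, Manuscripta Math. \textbf{144} (2014); arXiv:1109.3858.

\bibitem{FHI} T. Fukuoka, W. Hara and D. Ishikawa, \emph{Rank two weak Fano bundles on Fano threefolds of Picard rank one}, arXiv:2505.03263.

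\bibitem{H1} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{H2} R. Hartshorne, \emph{Stable vector bundles of rank $2$ on $\PP^3$}, Math. Ann. \textbf{238} (1978), 229--280.

\bibitem{HH} R. Hartshorne and A. Hirschowitz, \emph{Smoothing algebraic space curves}, Algebraic Geometry, Sitges 1983, Lecture Notes in Math. 1124, Springer, 1985, 98--131.

\bibitem{Kno} H. Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. \textbf{88} (1987), 153--164.

\bibitem{Knu} A. L. Knutsen, \emph{Smooth curves on projective K3 surfaces}, Math. Scand. \textbf{90} (2002); arXiv:math/9805140.

\bibitem{OSS} C. Okonek, M. Schneider and H. Spindler, \emph{Vector Bundles on Complex Projective Spaces}, Progress in Mathematics 3, Birkh\"auser, 1980.

\bibitem{O} G. Ottaviani, \emph{Spinor bundles on quadrics}, Trans. Amer. Math. Soc. \textbf{307} (1988), 301--316.

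\bibitem{OS} G. Ottaviani and M. Szurek, \emph{On moduli of stable $2$-bundles with small Chern classes on $Q_3$}, Ann. Mat. Pura Appl. \textbf{167} (1994), 191--241.

\bibitem{SW} M. Szurek and J. A. Wi\'sniewski, \emph{Fano bundles over $\PP^3$ and $Q_3$}, Pacific J. Math. \textbf{141} (1990), 197--208.

\end{thebibliography}

\end{document}
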